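\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\qedef}{\hfill$\diamondsuit$}
\newcommand{\ep}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Two-way prime number races]{Two-way prime number races: A short derivation of the asymptotic series for the densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When $a$ is a nonsquare and $b$ is a square modulo $q$, the primes congruent to $a$ are ahead of the primes congruent to $b$ more often than not. Under standard hypotheses on the zeros of Dirichlet $L$-functions, Fiorilli and Martin found a complete asymptotic series for the logarithmic density $\delta(q;a,b)$ that measures this advantage. We give a short proof of their theorem, in which the series comes from integrating a single inequality over the whole real line. The proof needs no truncation of integrals, no zero-counting estimates, and no information about the size of the variance. It also bounds the remainder explicitly at every order; as a result, a well-chosen partial sum approximates $\delta(q;a,b)$ to within $O_\ep(\exp(-q^{1-\ep}))$.
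\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\pi(x;q,a)$ count the primes $p\le x$ with $p\equiv a\pmod q$. All reduced residue classes modulo $q$ receive asymptotically equal shares of the primes, yet Chebyshev noticed in 1853 that $\pi(x;4,3)$ is usually ahead of $\pi(x;4,1)$. Nonsquares enjoy a similar advantage over squares for other moduli. Rubinstein and Sarnak~\cite{RS} measured this advantage by the logarithmic density
\[
\delta(q;a,b)=\lim_{X\to\infty}\frac1{\log X}\int\limits_{\substack{1\le x\le X\\ \pi(x;q,a)>\pi(x;q,b)}}\frac{dx}x ,
\]
whose existence they proved under two hypotheses on the Dirichlet $L$-functions modulo $q$:
\begin{itemize}
\item GRH: every nontrivial zero has the form $\frac12+i\gamma$ with $\gamma$ real;
\item LI: the ordinates $\gamma\ge0$, listed with multiplicity, satisfy no nontrivial rational linear relation.
\end{itemize}
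They also showed that $\delta(q;a,b)\to\frac12$ as $q\to\infty$. Fiorilli and Martin~\cite[Theorem 1.1]{FiM} refined this limit to an asymptotic series. Our aim is a short proof of their theorem, to which we add an explicit bound for the remainder.

\begin{theorem}\label{main}
Suppose that GRH and LI hold, and that the reduced residues $a$ and $b$ are respectively a nonsquare and a square modulo $q$. In the notation of Definitions~\ref{rho V def} and~\ref{s def}, for every integer $K\ge0$ we have
\begin{multline}\label{series}
\delta(q;a,b)=\frac12+\frac{\rho(q)}{\sqrt{2\pi V(q;a,b)}}\sum_{\ell=0}^K\frac1{V(q;a,b)^\ell}\sum_{j=0}^\ell\rho(q)^{2j}s_{q;a,b}(\ell,j)\\
+O_K\bigg(\frac{\rho(q)^{2K+3}}{V(q;a,b)^{K+3/2}}\bigg).
\end{multline}
Here $s_{q;a,b}(0,0)=1$, and $s_{q;a,b}(\ell,j)\ll_\ell1$ uniformly in $q$, $a$, $b$, and $j$. Moreover, if $V(q;a,b)\ge128(K+2)$, then the absolute value of the error term is at most
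\begin{equation}\label{explicit}
\bigg(\frac{128(K+2)\rho(q)^2}{V(q;a,b)}\bigg)^{K+3/2}.
\end{equation}
\end{theorem}

The quantities in the theorem are those of~\cite{FiM}, which we now recall.

\begin{definition}\label{rho V def}
Let $\rho(q)\ge1$ be the number of square roots of $1$ modulo $q$. Set
\[
b(\chi)=\sum_{\substack{\gamma\in\mathbb R\\ L(1/2+i\gamma,\chi)=0}}\frac1{\frac14+\gamma^2}
\qquad\text{and}\qquad
V(q;a,b)=\sum_{\chi\bmod q}|\chi(a)-\chi(b)|^2\,b(\chi).
\]
The finite positive number $V(q;a,b)$ is called the variance of the race.
\qedef
\end{definition}

\begin{definition}\label{s def}
Let $J_0(z)=\sum_{n\ge0}(-z^2/4)^n/n!^2$ be the Bessel function of order zero, and write $\log J_0(z)=\sum_{k\ge1}\lambda_{2k}z^{2k}$ near the origin. For $k\ge1$, put
\[
W_k(q;a,b)=\frac{2^{2k}|\lambda_{2k}|}{V(q;a,b)}\sum_{\chi\bmod q}|\chi(a)-\chi(b)|^{2k}\sum_{\substack{\gamma>0\\ L(1/2+i\gamma,\chi)=0}}\frac1{(\frac14+\gamma^2)^k}.
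\]
For $0\le j\le\ell$, put
\[
s_{q;a,b}(\ell,j)=\frac{(-1)^j}{(2j+1)!}\sideset{}{^*}\sum\big(2(\ell+i_2+\dots+i_{\ell+1})-1\big)!!\prod_{k=2}^{\ell+1}\frac{(-W_k(q;a,b))^{i_k}}{i_k!},
\]
where $\sum^*$ runs over the nonnegative integers $i_2,\dots,i_{\ell+1}$ with $i_2+2i_3+\dots+\ell i_{\ell+1}=\ell-j$. Here $(2n-1)!!=1\cdot3\cdots(2n-1)$ and $(-1)!!=1$.
\qedef
\end{definition}

Since the bound~\eqref{explicit} is explicit in $K$, the number of terms may grow with $q$. The first assertion below was noted in~\cite{FiM}; the second takes advantage of this freedom.

\begin{cor}\label{cor}
Keep the hypotheses of Theorem~\ref{main}, and let $\ep>0$. For fixed $K$, the error term in~\eqref{series} is $O_{K,\ep}(q^{-K-3/2+\ep})$. If $q$ is sufficiently large and $K=\lfloor V(q;a,b)/(350\rho(q)^2)\rfloor-2$, then the error term is $O_\ep(\exp(-q^{1-\ep}))$.
\end{cor}

Like Fiorilli and Martin, we start from a formula of Feuerverger and Martin~\cite{FeM} that expresses $\delta(q;a,b)$ as an integral involving a product $\Phi$ of Bessel functions. The proof in~\cite[Sections 2.3--2.4]{FiM} cuts this integral into three ranges. The outer range is handled by explicit zero-counting estimates and a count of the characters for which $|\chi(a)-\chi(b)|\ge1$, and the middle range by a monotonicity property of $J_0$. In the inner range, several truncated Taylor series are multiplied together and integrated using incomplete Gaussian moments. The various errors are then compared by means of the formula $V(q;a,b)\sim2\phi(q)\log q$, which rests on an evaluation of the variance and a conditional bound for $\frac{L'}L(1,\chi)$.

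Lamzouri~\cite[Section 8]{Lam} gave a second derivation of the leading term by two-dimensional Fourier inversion, and remarked that it could be extended to a full expansion. His decay estimates also proceed range by range, and they draw on~\cite[Lemma 2.16]{FiM} and on the same bound for $\frac{L'}L(1,\chi)$. Myerscough~\cite{My} developed related expansions for numerical purposes, recovering the terms of~\eqref{series} with $\ell\le1$.

We replace the estimates just described by two observations. First, Bernoulli's inequality gives a majorant for $\Phi$ on the entire real line that depends only on the variance (Lemma~\ref{majorant}). Second, the rescaled integrand can be expanded as one power series in $1/V(q;a,b)$, and the natural bound for its remainder survives even where that series diverges (Proposition~\ref{pointwise}). Section~\ref{series section} contains these two steps and the proof of Theorem~\ref{main}. Corollary~\ref{cor} is deduced in Section~\ref{error section}. We do not revisit the other results of~\cite{FiM}, such as the exact evaluation of the variance.

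\subsection*{Acknowledgments}
Several ingredients are borrowed. Lemma~\ref{log lemma} and its proof are, apart from the constants, those of~\cite[Section 2.2]{FiM}, where the use of the product formula for $J_0$ is credited to Conrey. The inequality~\eqref{J0 bound} appears, with a different proof, in the work of Bhattacharya and Volkov~\cite[Appendix, Claim 2]{BV}. Weighting each factor of a characteristic function by its share of the variance is a device familiar from Haagerup~\cite{Haa} and Ball~\cite{Ball}. The expansion itself is of Edgeworth type (see~\cite[Chapter VI]{Pet}), and Proposition~\ref{pointwise} combines Rankin's trick with the kind of global remainder bound used to prove Watson's lemma.

\section{The series for the density $\delta(q;a,b)$}\label{series section}

This section proves Theorem~\ref{main}. We state the three results that we quote in Section~\ref{setup section}, bound the characteristic function in Section~\ref{majorant section}, expand the integrand in Section~\ref{expansion section}, and integrate in Section~\ref{integration section}. The hypotheses of the theorem are in force throughout, and we abbreviate the quantities defined above to $\delta$, $\rho$, $V$, $W_k$, and $s(\ell,j)$.

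\subsection{The characteristic function}\label{setup section}

The zeros of the $L$-functions enter only through the following numbers.

\begin{definition}
To each character $\chi$ modulo $q$ and each $\gamma>0$ with $L(\frac12+i\gamma,\chi)=0$, attach the \emph{amplitude}
\[
r=\frac{2|\chi(a)-\chi(b)|}{\sqrt{1/4+\gamma^2}}.
\]
Sums and products over $r$ run over all such pairs $(\chi,\gamma)$. For real $t$, set $\Phi(t)=\prod_rJ_0(rt)$.
\qedef
\end{definition}

The zeros of $L(s,\bar\chi)$ are the conjugates of those of $L(s,\chi)$, and LI rules out $\gamma=0$. Hence the positive ordinates contribute exactly half of $V$, and the definitions give
\begin{equation}\label{amplitudes}
0\le r\le8,\qquad\sum_rr^2=2V,\qquad W_k=\frac{|\lambda_{2k}|}V\sum_rr^{2k}.
\end{equation}

For a nonsquare $a$ and a square $b$, and under GRH and LI, the formula of Feuerverger and Martin~\cite[equation (2-57)]{FeM} reads
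\begin{equation}\label{inversion}
\delta=\frac12+\frac1{2\pi}\int_{-\infty}^\infty\frac{\sin\rho t}t\,\Phi(t)\,dt.
\end{equation}
(This is Fourier inversion for the limiting distribution of Rubinstein and Sarnak, whose characteristic function is $e^{i\rho t}\Phi(t)$.) We also quote two classical facts about $J_0$, from~\cite[Section 15.41]{Wat} and~\cite[Theorem 7.31.2]{Sz} respectively:
\begin{equation}\label{Bessel facts}
J_0(z)=\prod_{n=1}^\infty\bigg(1-\frac{z^2}{z_n^2}\bigg)\quad(z\in\mathbb C),
\qquad
|J_0(x)|\le\sqrt{\frac2{\pi|x|}}\quad(x\in\mathbb R\setminus\{0\}),
\end{equation}
where $z_1,z_2,\dots$ are the positive zeros of $J_0$. Comparing coefficients of $z^2$ in the product shows that $\sum_nz_n^{-2}=\frac14$, so that every $z_n$ exceeds $2$. Taking logarithms therefore gives
\begin{equation}\label{log J0}
J_0(x)=\exp\bigg({-}\sum_{k=1}^\infty|\lambda_{2k}|x^{2k}\bigg)\quad(|x|\le2),
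\qquad
|\lambda_{2k}|=\frac1k\sum_{n=1}^\infty z_n^{-2k}\le\frac1{k4^k},
\end{equation}
with $|\lambda_2|=\frac14$.

\begin{lemma}\label{log lemma}
We have $W_1=\frac12$, and $0\le W_k\le16^{k-1}/4$ for $k\ge2$. For $|t|\le\frac14$,
\[
\Phi(t)=\exp\bigg({-}V\sum_{k=1}^\infty W_kt^{2k}\bigg).
\]
\end{lemma}

\begin{proof}
By~\eqref{amplitudes} and~\eqref{log J0}, we have $W_1=\frac12$ and $W_k\le(k4^kV)^{-1}\cdot64^{k-1}\cdot2V=16^{k-1}/(2k)$. If $|t|\le\frac14$, then $|rt|\le2$ for every amplitude, and we may multiply together the expansions~\eqref{log J0} with $x=rt$.
\end{proof}

\subsection{A majorant for the characteristic function}\label{majorant section}

The next lemma is all that we need to know about $\Phi$ away from the origin.

\begin{lemma}\label{majorant}
If $0<m\le V/128$, then for every real $y$,
\[
\big|\Phi\big(y/\sqrt V\big)\big|\le\bigg(1+\frac{y^2}{2m}\bigg)^{-m}.
\]
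\end{lemma}

\begin{proof}
For all real $x$ we have
\begin{equation}\label{J0 bound}
J_0(x)^4\le\frac1{1+x^2}.
\end{equation}
Indeed, $J_0(x)^4\le e^{-x^2}$ for $|x|\le1$ by~\eqref{log J0}, while $J_0(x)^4\le1/(2x^2)$ for $|x|\ge1$ by~\eqref{Bessel facts}.

Put $u=y^2/(2m)$ and $\theta_r=2mr^2/V$. By~\eqref{amplitudes}, the numbers $\theta_r$ lie in $[0,1]$ and add up to $4m$. Thus~\eqref{J0 bound} and Bernoulli's inequality $1+\theta_ru\ge(1+u)^{\theta_r}$ give
\[
\Phi\big(y/\sqrt V\big)^4\le\prod_r\frac1{1+\theta_ru}\le\prod_r(1+u)^{-\theta_r}=(1+u)^{-4m}.\qedhere
\]
\end{proof}

\subsection{Expanding the integrand}\label{expansion section}

The substitution $t=y/\sqrt V$ turns~\eqref{inversion} into
\begin{equation}\label{rescaled}
\delta=\frac12+\frac\rho{2\pi\sqrt V}\int_{-\infty}^\infty F(y)\,dy,
\qquad\text{where }
F(y)=\frac{\sin(\rho y/\sqrt V)}{\rho y/\sqrt V}\,\Phi\big(y/\sqrt V\big).
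\end{equation}
Guided by Lemma~\ref{log lemma}, we set aside the factor $e^{-y^2/2}$ of $F(y)$ and treat $1/V$ as a variable $z$ in what remains.

\begin{definition}
Define polynomials $P_\ell(y)$ by the following identity of formal power series in $z$:
\begin{equation}\label{generating}
\sum_{\ell=0}^\infty P_\ell(y)z^\ell=\bigg(\sum_{j=0}^\infty\frac{(-\rho^2y^2z)^j}{(2j+1)!}\bigg)\prod_{k=2}^\infty\exp\big({-}W_ky^{2k}z^{k-1}\big).
\end{equation}
Explicitly, with $\sum^*$ as in Definition~\ref{s def},
\[
P_\ell(y)=\sum_{j=0}^\ell\frac{(-1)^j\rho^{2j}}{(2j+1)!}\sideset{}{^*}\sum y^{2(\ell+i_2+\dots+i_{\ell+1})}\prod_{k=2}^{\ell+1}\frac{(-W_k)^{i_k}}{i_k!},
\]
as one sees by selecting the term of index $i_k$ from the $k$th exponential.
\qedef
\end{definition}

Since $\int_{-\infty}^\infty y^{2n}e^{-y^2/2}\,dy=\sqrt{2\pi}\,(2n-1)!!$, these polynomials produce exactly the coefficients in the theorem:
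\begin{equation}\label{moments}
\int_{-\infty}^\infty P_\ell(y)e^{-y^2/2}\,dy=\sqrt{2\pi}\sum_{j=0}^\ell\rho^{2j}s(\ell,j).
\end{equation}
We come now to the main inequality, which places no restriction on the size of $y$, $\rho$, or $V$.

\begin{prop}\label{pointwise}
For every integer $K\ge0$ and every real $y\ne0$,
\[
\bigg|F(y)-e^{-y^2/2}\sum_{\ell=0}^K\frac{P_\ell(y)}{V^\ell}\bigg|\le\bigg(\frac{32\rho^2y^2}V\bigg)^{K+1}\Big(2e^{-y^2/4}+\big|\Phi\big(y/\sqrt V\big)\big|\Big).
\]
\end{prop}

\begin{proof}
Let $R=1/(32\rho^2y^2)$, and note that $y^2R\le\frac1{32}$ because $\rho\ge1$. Change each minus sign in~\eqref{generating} to a plus sign and take $z=R$. Since $W_k\le16^{k-1}/4$, we find that
\[
\sum_{\ell=0}^\infty|P_\ell(y)|R^\ell\le\bigg(\sum_{j=0}^\infty\frac1{32^j}\bigg)\exp\bigg(\frac{y^2}4\sum_{k=2}^\infty\frac1{2^{k-1}}\bigg)\le2e^{y^2/4}.
\]
The same calculation shows that the expanded product in~\eqref{generating} converges absolutely for $|z|\le R$, so that~\eqref{generating} holds numerically for such $z$. Put $c_\ell=e^{-y^2/2}P_\ell(y)R^\ell$ and $\tau=1/(RV)=32\rho^2y^2/V$. Then $\sum_\ell|c_\ell|\le2e^{-y^2/4}$, and the quantity to be bounded is $D=\big|F(y)-\sum_{\ell\le K}c_\ell\tau^\ell\big|$.

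If $\tau\le1$, then $1/V\le R$ and $|y|/\sqrt V<\frac14$. Lemma~\ref{log lemma} and equation~\eqref{generating} at $z=1/V$ show that $F(y)=\sum_{\ell\ge0}c_\ell\tau^\ell$, whence
\[
D\le\sum_{\ell>K}|c_\ell|\tau^\ell\le2e^{-y^2/4}\,\tau^{K+1}.
\]
If $\tau>1$, the triangle inequality suffices:
\[
D\le|F(y)|+\sum_{\ell\le K}|c_\ell|\tau^\ell\le\Big(\big|\Phi\big(y/\sqrt V\big)\big|+2e^{-y^2/4}\Big)\tau^{K+1}.\qedhere
\]
\end{proof}

\subsection{Integrating the expansion}\label{integration section}

It remains to integrate Proposition~\ref{pointwise} over the real line.

\begin{proof}[Proof of Theorem~\ref{main}]
The assertions about $s(\ell,j)$ follow from Definition~\ref{s def} and the bound for $W_k$ in Lemma~\ref{log lemma}. Put $m=K+2$. If $V<128m$, then $\rho/\sqrt V\gg_K1$. In this case $\delta-\frac12\ll1$, and the term of index $\ell$ in~\eqref{series} is $\ll_\ell(\rho/\sqrt V)^{2\ell+1}$; all of these are $\ll_K(\rho/\sqrt V)^{2K+3}$, so~\eqref{series} holds trivially.

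Suppose then that $V\ge128m$. Both $e^{-y^2/4}$ and, by Lemma~\ref{majorant}, $|\Phi(y/\sqrt V)|$ are at most $(1+y^2/(4m))^{-m}$. Also $y^{2K+2}\le(4m)^{K+1}(1+y^2/(4m))^{m-1}$. By~\eqref{rescaled}, \eqref{moments}, and Proposition~\ref{pointwise}, the absolute value of the error in~\eqref{series} is therefore at most
\[
\frac\rho{2\pi\sqrt V}\bigg(\frac{128m\rho^2}V\bigg)^{K+1}\int_{-\infty}^\infty\frac{3\,dy}{1+y^2/(4m)}
=\frac{3\rho\sqrt m}{\sqrt V}\bigg(\frac{128m\rho^2}V\bigg)^{K+1}.
\]
As $3<\sqrt{128}$, this proves the bound~\eqref{explicit} and hence~\eqref{series}.
\end{proof}

\begin{remark}
After equation~\eqref{inversion}, the argument used only~\eqref{amplitudes} and the inequality $\rho\ge1$. The expansion is thus valid for the integral in~\eqref{inversion} whenever $\rho\ge1$ and the amplitudes form a nonzero square-summable sequence in $[0,8]$.
\end{remark}

\section{Analysis of the error term}\label{error section}

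Theorem~\ref{main} required no estimate for the variance. To express its error term in terms of $q$, a crude lower bound is enough.

\begin{lemma}\label{V lower}
Under GRH, we have $V(q;a,b)\gg\phi(q)$ uniformly for distinct reduced residues $a$ and $b$ modulo $q$.
\end{lemma}

\begin{proof}
Let $\chi$ be a nonprincipal character of conductor $q^*$. For $T\ge2$, the number of nontrivial zeros of $L(s,\chi)$ with $|\gamma|<T$ is $\frac T\pi\log\frac{q^*T}{2\pi e}+O(\log q^*T)$, with an absolute implied constant~\cite[Chapter 16]{Dav}. This is positive when $T$ is a sufficiently large absolute constant, and so $b(\chi)\gg1$. The principal character contributes nothing to $V(q;a,b)$, and $\sum_\chi|\chi(a)-\chi(b)|^2=2\phi(q)$ by orthogonality. The lemma follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Lemma~\ref{V lower} and the elementary bounds $\rho(q)\ll_\eta q^\eta$ and $\phi(q)\gg_\eta q^{1-\eta}$ show that $V/\rho^2\gg_\eta q^{1-\eta}$ for every $\eta>0$. This gives the first assertion. It also shows that $K=\lfloor V/(350\rho^2)\rfloor-2$ is nonnegative when $q$ is large. For this $K$ we have $128(K+2)\rho^2/V\le\frac{128}{350}<\frac1e$, so the bound~\eqref{explicit} applies and is at most
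\[
e^{-K-3/2}\le\exp\bigg(\frac32-\frac V{350\rho^2}\bigg)\ll_\ep\exp(-q^{1-\ep}).\qedhere
\]
\end{proof}

\end{document}
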